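# Conservative symmetrization of magnetohydrodynamics and of conservation laws with differential constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Since Godunov's 1972 paper, entropy symmetrization of magnetohydrodynamics (MHD) has required non-conservative terms proportional to div B. We show that a suitably coupled cleaning field removes this requirement, for every constrained system with a convex entropy. For Newtonian and relativistic MHD we give explicit nine-field conservation laws with globally convex entropies. The ordinary Rusanov scheme then becomes conservative, positivity preserving and entropy stable on arbitrary meshes, with no discrete divergence condition. In the relativistic case we prove an error estimate without assuming any bound on the numerical solution.

## 1. The problem and the results

Space is the torus $\mathbb T^3$. Repeated indices are summed, $v_n=v\cdot n$ and $F_n=n_jF^j$. Weak formulations and entropy inequalities include the initial data.

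Consider a system with smooth fluxes,
$$\partial_tU+\partial_jf^j(U)=0,\qquad \partial_jC^j(U)=0,\tag{1}$$
where $U$ lies in an open convex set $\mathcal O$ and $C^j(U)\in\mathbb R^r$. In the physical examples, the entropy pair $(\eta,q)$ has $\eta''>0$ and satisfies
$$dq^j=\eta'\cdot df^j+\Xi\cdot dC^j\tag{2}$$
for a smooth multiplier $\Xi(U)$.

Call the pair *genuine* if $\Xi=0$. Genuine pairs underlie the symmetrization theory of Godunov (1961) and Friedrichs–Lax (1971), and the standard theory of entropy stable schemes. In MHD, however, $C^j=B_j$ and $\Xi=v\cdot B/T$.

**Definition.** A *conservative symmetric extension* of (1) is an unconstrained system $\partial_tW+\partial_jF^j(W)=0$ for $W=(U,z)$, defined on an open set containing $\mathcal O\times\{0\}$. It must have a genuine entropy pair $(\tilde\eta,\tilde q)$ with $\tilde\eta''>0$, and satisfy
$$F^j=(f^j,C^j),\qquad \tilde\eta=\eta,\qquad \tilde q=q\qquad\text{at }z=0 .$$

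Thus $(U,0)$ is an entropy solution of the extension exactly when $U$ is an entropy solution of (1), constraint included.

**Problem.** Does MHD have such an extension? Which systems (1) do?

### Best previously known results

The conflict between conservation and symmetrization recurs throughout the MHD literature. The following account is from memory, as I could not run a literature search.

* **Symmetric but not conservative.** Godunov (1972) and Powell (1994) add terms proportional to div B. Tóth (2000) showed that these can produce wrong jump conditions. Janhunen (2000) confines them to the induction equation. The entropy-consistent cleaning systems of Derigs–Winters–Gassner–Walch–Bohm (2018) and Busto–Dumbser (2023) retain non-conservative terms. So does the relativistic symmetrization of Wu–Shu (2020).
* **Conservative, without a known genuine entropy.** This describes the relativistic formulation of van Putten (1991), and the MHD cleaning system of Dedner et al. (2002), which builds on Munz et al. (2000).
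* **General theory.** Boillat, Dafermos and Serre work with (2) on the constraint. The enlarged systems for polyconvex elastodynamics of Qin (1998) and Demoulini–Stuart–Tzavaras (2001) still have $\Xi\ne0$.
* **Schemes.** Wu (2018) proved that the multidimensional Lax–Friedrichs scheme for conservative MHD can lose positivity, for every CFL number and with viscosity equal to any fixed multiple of the spectral radius. The remedies I know, for positivity or entropy stability, use a discrete divergence condition or non-conservative terms. See Chandrashekar–Klingenberg (2016), Wu–Tang (2017), Liu–Shu–Zhang (2018) and Wu–Shu (2019).
* **Error estimates.** The general-mesh estimates of Jovanović–Rohde (2006) and Cancès–Mathis–Seguin (2016) require a genuine entropy and bounded numerical solutions.

### What is new

1. An extension exists if and only if (2) holds (Theorem 1).
2. Newtonian MHD has an explicit Galilean invariant extension on a convex state space (Theorem 2). No nine-field extension can keep the usual continuity equation (Proposition 3).
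3. For this extension, Rusanov's scheme is conservative, positive and entropy stable for arbitrary admissible data (Theorem 4).
4. Relativistic MHD has an explicit causal, Lorentz covariant extension. All its weak solutions with physical data solve relativistic MHD (Theorem 5).
5. The relativistic scheme converges to smooth solutions at rate $h^{1/2}$, with no a priori bounds assumed (Theorem 6).

The starting point is the heat-GLM paper of Dhaouadi, Río-Martín and Dumbser (arXiv, July 2026). There the cleaning fields carry their own energy and are coupled through adjoint operators. The augmented system is therefore conservative and symmetric, and constraint errors obey wave equations. That system is linear and has $\Xi=0$. The additional step here is to **centre the variable dual to the cleaning field at $\Xi$ instead of at zero**.

## 2. The general theorem

We use Godunov's construction. Let $L,L^j$ be functions of $V$ such that $L''>0$ and $\nabla L$ is injective. Put
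$$W=\nabla L,\quad F^j=\nabla L^j,\quad \eta=V\cdot W-L,\quad q^j=V\cdot F^j-L^j.\tag{3}$$
Then $\eta'=V$, $\eta''=(L'')^{-1}$ and $dq^j=V\cdot dF^j$, so the pair is genuine. Conversely, for a system with a genuine pair and $\eta''>0$, the last two formulas locally define such potentials.

**Theorem 1.** Suppose $\eta''>0$. System (1), with the pair $(\eta,q)$, has a conservative symmetric extension if and only if (2) holds for some smooth $\Xi$.

*Proof.* Given an extension, restrict $d\tilde q^j=\tilde\eta'\cdot dF^j$ to $z=0$. This gives (2) with $\Xi=\tilde\eta_z(U,0)$.

Conversely, assume (2). Use $V=\eta'(U)$ as a coordinate and set
$$L=V\cdot U-\eta,\qquad L^j=V\cdot f^j+\Xi\cdot C^j-q^j .$$
Then $dL=U\cdot dV$ and $dL^j=f^j\cdot dV+C^j\cdot d\Xi$. Fix $c>0$, introduce $w\in\mathbb R^r$, and define
$$y=w-\Xi(V),\qquad \tilde L=L+\frac{|y|^2}{2c^2},\qquad \tilde L^j=L^j+y\cdot C^j .$$
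The gradients with respect to $(V,w)$ are
$$W=\big(U-c^{-2}\Xi_V^{\mathsf T}y,\ c^{-2}y\big),\qquad F^j=\big(f^j+(C^j_V)^{\mathsf T}y,\ C^j\big).$$
At $y=0$, the Hessian of $\tilde L$ is the positive definite form
$$L''[\delta V,\delta V]+c^{-2}|\delta w-\Xi_V\delta V|^2 .$$

So $\nabla\tilde L$ is a local diffeomorphism along $\{y=0\}$, and it maps this submanifold diffeomorphically onto $\mathcal O\times\{0\}$. By the inverse function theorem along a submanifold, it is a diffeomorphism between neighbourhoods of the two. Shrink them so that $\tilde L''>0$, and apply (3). At $z=0$ we have $y=0$, and the fluxes and entropy pair take the required values. ∎

The theorem covers curl constraints and nonlinear constraints, including those of polyconvex elastodynamics. It is local in $z$. For MHD we now give global constructions.

## 3. Newtonian MHD

Throughout, the gas is ideal with $1<\gamma\le2$. Put $k=\gamma/(\gamma-1)\ge2$ and
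$$\varepsilon=(k-1)p,\quad T=p/\rho,\quad s=(k-1)\log p-k\log\rho,\quad S=\rho s,\quad \mu=T(k-s).$$
As usual, $\varepsilon(\rho,S)$ has positive definite Hessian, $d\varepsilon=\mu\,d\rho+T\,dS$, and $p=\mu\rho+TS-\varepsilon$.

Fix any $c>0$. For $W=(\rho,m,B,E,z)$ with $\rho>z^2$, define $v,H,p,P$ by
$$m=\rho v-zH,\qquad B=H-zv,$$
$$E=\varepsilon+\tfrac12\rho|v|^2-z\,v\cdot H+\tfrac12|H|^2+\tfrac12c^2z^2,\qquad P=p+\tfrac12|H|^2+\tfrac12c^2z^2 .$$
Explicitly, $v=(m+zB)/(\rho-z^2)$ and $H=B+zv$. With $\operatorname{div}(a\otimes b)_i=\partial_j(a_ib_j)$, the system is
$$\begin{aligned}
\rho_t+\operatorname{div}(\rho v)&=0,\\
m_t+\operatorname{div}(m\otimes v-H\otimes H)+\nabla P&=0,\\
B_t+\operatorname{div}(B\otimes v-v\otimes H)+c^2\nabla z&=0,\\
E_t+\operatorname{div}\big((E+P)v+(c^2z-v\cdot H)H\big)&=0,\\
z_t+\operatorname{div}(zv+H)&=0 .
\end{aligned}\tag{4}$$
Its state space is $\mathcal G=\{\rho>z^2,\ p>0\}$.

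**Theorem 2.**

(a) $\mathcal G$ is convex, and (4) is a conservative symmetric extension of ideal MHD on all of $\mathcal G$, with entropy pair $(-S,-Sv)$.

(b) The system is Galilean invariant.

(c) Every weak solution satisfies the convected wave equation
$$z_{tt}+2\partial_t\partial_j(zv_j)+\partial_i\partial_j(zv_iv_j)=c^2\Delta z .$$
At $z=0$, the characteristic speeds are the seven MHD speeds and $v_n\pm c$.

(d) Suppose a discontinuity of speed $\varsigma$ has $z=0$ on one side and $|v_n-\varsigma|\ne c$ on the other. Then $z=0$ on both sides, $[B_n]=0$, and the exact MHD jump conditions hold.

*Proof.* (a) At $z=0$, (4) consists of conservative MHD and $\operatorname{div}B=0$.

Put $Y=(\rho,m,B,z,S)$ and write $E=\mathcal E(Y)$. Since $\rho>z^2$,
$$\mathcal E=\varepsilon(\rho,S)+\tfrac12c^2z^2+\max_{v_*,H_*}\Big\{m\cdot v_*+B\cdot H_*-\tfrac12\rho|v_*|^2+z\,v_*\cdot H_*-\tfrac12|H_*|^2\Big\},$$
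with the maximum attained at $(v,H)$. A maximum of affine functions is convex. Hence $p$ is a concave function of $W$ on the convex set $\{\rho>z^2\}$, and $\mathcal G$ is convex.

Differentiating gives
$$A:=\mathcal E'(Y)=\big(\mu-\tfrac12|v|^2,\ v,\ H,\ w,\ T\big),\qquad w=c^2z+v\cdot H.\tag{5}$$
Substitution shows that $A\cdot Y-\mathcal E=P$, so $dP=Y\cdot dA$. The Hessian of $\mathcal E$ is
$$\delta A\cdot\delta Y=\delta\mu\,\delta\rho+\delta T\,\delta S+\rho|\delta v|^2-2z\,\delta v\cdot\delta H+|\delta H|^2+c^2(\delta z)^2 ,$$
which is positive definite because $\rho>z^2$. Along a straight line in $W$, differentiating $E=\mathcal E(Y)$ twice gives $0=\mathcal E''[\dot Y,\dot Y]+T\ddot S$. Thus $-S$ has positive definite Hessian in $W$.

Assign the flux $Sv$ to $S$. The fluxes of $Y$ and $E$ are then
$$\mathsf f_n=v_nY+\big(0,\ Pn-H_nH,\ c^2zn-H_nv,\ H_n,\ 0\big),\qquad g_n=v_n(E+P)+(c^2z-v\cdot H)H_n .$$
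Let $\Psi_n=v_nP+c^2zH_n$. From $dP=Y\cdot dA$ and $c^2dz=dw-H\cdot dv-v\cdot dH$ we get $d\Psi_n=\mathsf f_n\cdot dA$. Substitution also gives $g_n=A\cdot\mathsf f_n-\Psi_n$. Therefore
$$dE=A\cdot dY,\qquad dg_n=A\cdot d\mathsf f_n .$$
Solving these for their last components yields $d(Sv_n)=S'(W)\cdot dF_n$. The pair is genuine.

(b) Rotation invariance is evident. The change $v\mapsto v+u$, with $\rho,p,H,z$ fixed, acts by the linear map
$$M_uW=\big(\rho,\ m+\rho u,\ B-zu,\ E+u\cdot m+\tfrac12\rho|u|^2,\ z\big).$$
The vector
$$F_n-v_nW=\big(0,\ Pn-H_nH,\ c^2zn-H_nv,\ Pv_n+(c^2z-v\cdot H)H_n,\ H_n\big)$$
transforms by the same map. Hence $F_n(M_uW)=M_u(F_n(W)+u_nW)$. So $M_uW(t,x-ut)$ is a solution whenever $W$ is.

(c) The flux of $z$ is $B+2zv$. The $j$-th flux of $B_i$ is
$$(B_iv_j-v_iB_j)+z(c^2\delta_{ij}-v_iv_j).$$
Take the divergence of the $B$ equation and insert it into the time derivative of the $z$ equation. This gives the wave equation.

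The normal fluxes of $(z,B_n)$ are
$$\big(B_n+2zv_n,\ (c^2-v_n^2)z\big).\tag{6}$$
At $z=0$ the flux Jacobian is therefore block triangular. One block is the one-dimensional MHD Jacobian. The other is $\begin{pmatrix}2v_n&1\\c^2-v_n^2&0\end{pmatrix}$, with eigenvalues $v_n\pm c$.

(d) Eliminating $[B_n]$ from the two jump conditions for (6) gives
$$\big[(c^2-(v_n-\varsigma)^2)z\big]=0 .$$
So $z=0$ on both sides, and the remaining claims follow. ∎

The Dafermos–DiPerna weak–strong uniqueness theorem now applies directly. While a Lipschitz MHD solution $U$ exists, every entropy solution of (4) with the same data and values in a compact subset of $\mathcal G$ equals $(U,0)$.

In (4), the mass flux $\rho v$ differs from the momentum $m$ when $zH\neq0$. This is unavoidable.

**Proposition 3.** No conservative symmetric extension of ideal MHD with one extra field contains the equation $\rho_t+\operatorname{div}m=0$. In particular, the system of Dedner et al. is not such an extension.

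*Proof.* Take local potentials $\tilde L,\tilde L^j$ in the dual variables $(V,w)$. The set $z=0$ is the graph $w=\Xi(V)$. On it,
$$(V_\rho,V_m,V_B,V_E)=T^{-1}\big(\mu-\tfrac12|v|^2,\ v,\ B,\ -1\big),\qquad B=-V_B/V_E,\qquad \Xi=V_m\cdot B .$$
Neither $B$ nor $\Xi$ depends on $V_\rho$. Differentiating the identities $\tilde L_w=0$ and $\tilde L^j_w=B_j$ along the graph gives
$$\tilde L_{wV_{m_j}}=-B_j\tilde L_{ww},\qquad \tilde L^j_{wV_\rho}=0 .$$
The stated continuity equation means $\tilde L^j_{V_\rho}=\tilde L_{V_{m_j}}$, up to a constant. Differentiating in $w$ gives $B_j\tilde L_{ww}=0$. This contradicts $\tilde L''>0$ wherever $B\ne0$. ∎

## 4. A conservative, positive and entropy stable scheme

Take any finite polyhedral mesh. A face $\sigma$ of a cell $K$ has outward unit normal $n$ and neighbouring cell $K'$. For any density $a$ with flux $\phi$, define the Rusanov update
$$\hat a_K=a_K-\frac{\Delta t}{|K|}\sum_\sigma|\sigma|\Big[\frac{\phi_{n,K}+\phi_{n,K'}}2-\frac{\lambda_\sigma}2(a_{K'}-a_K)\Big].$$
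The scheme is $W_K^+=\hat W_K$. It conserves all nine fields. We impose the CFL condition
$$\theta_0:=1-\sum_\sigma\theta_\sigma>0,\qquad \theta_\sigma:=\Delta t\,|\sigma|\lambda_\sigma/|K| .\tag{7}$$
Since $\sum_\sigma|\sigma|n=0$,
$$\hat a_K=\theta_0a_K+\sum_\sigma\frac{\theta_\sigma}2\Big[a_K+a_{K'}-\frac{\phi_{n,K'}-\phi_{n,K}}{\lambda_\sigma}\Big].\tag{8}$$

Label the two states at a face 1 and 2, and set
$$\kappa_i=c+\frac{\sqrt{2P_i}+|H_{i,n}|}{\sqrt{\rho_i}},\qquad J=|v_{1,n}-v_{2,n}|+\frac{|\sqrt{P_1}-\sqrt{P_2}|}{\sqrt{\max(\rho_1,\rho_2)}},$$
$$\lambda_\sigma=\max_{i=1,2}\Big\{|v_{i,n}|+\frac{\kappa_i+J}{1-|z_i|/\sqrt{\rho_i}}\Big\}.\tag{9}$$

**Theorem 4.** Apply the scheme to (4), with (7) and (9). For arbitrary cell values in $\mathcal G$:

* $W_K^+\in\mathcal G$, so density and pressure stay positive;
* the cell entropy inequality $S(W_K^+)\ge\hat S_K$ holds;
* $s(W_K^+)$ is at least the minimum of $s$ over $K$ and its neighbours.

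The speed (9) stays bounded as $p\to0$. At $z=0$ it is at most seven times the larger of the two spectral radii, because the squared fast speed is at least $\max(\gamma p,|B|^2)/\rho$. By Wu's theorem, no fixed multiple suffices for the unextended system.

*Proof.* We test against a family of affine functions, in the spirit of Wu and Shu's geometric quasilinearization.

**Step 1: two identities.** Choose $\rho_*,p_*>0$ and arbitrary $v_*,H_*,z_*$. We do not require $z_*^2<\rho_*$. Define $A_*,P_*,\Psi_{*n}$ by the formulas of Section 3, and put
$$R=E-A_*\cdot Y+P_*,\qquad Q=g_n-A_*\cdot\mathsf f_n+\Psi_{*n}.$$
Write $\delta a=a-a_*$. Expanding gives
$$R=N-z\,\delta v\cdot\delta H,\qquad N=\tfrac12\rho|\delta v|^2+\tfrac12|\delta H|^2+\tfrac12c^2(\delta z)^2+r,$$
$$Q=v_nR+\delta P\,\delta v_n+c^2\delta z\,\delta H_n-H_n\,\delta v\cdot\delta H,$$
where $r=(k-1)p+p_*-\rho T_*(k+s-s_*)$.

**Step 2: coercivity.** The inequality $1+t\le e^t$, followed by weighted AM–GM, gives
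$$\rho T_*(k+s-s_*)\le k\,p^{1-1/k}p_*^{1/k}\le(k-2)p+2\sqrt{pp_*}.$$
Thus $r\ge(\sqrt p-\sqrt{p_*})^2$.

Put $x=\sqrt P-\sqrt{P_*}$ and $y=\delta v_n$. The number $\sqrt P$ is the Euclidean norm of $(\sqrt p,H/\sqrt2,cz/\sqrt2)$. The triangle inequality and Young's inequality therefore give
$$x^2+\tfrac12\rho y^2\le N,\qquad R\ge(1-|z|/\sqrt\rho)\,N.\tag{10}$$

**Step 3: the flux difference.** We have $\delta P=2\sqrt P\,x-x^2$, and
$$2\sqrt P\,|xy|\le\sqrt{2P/\rho}\,N,\qquad c^2|\delta z\,\delta H_n|\le cN,\qquad |\delta v\cdot\delta H|\le N/\sqrt\rho .$$
Hence $|Q+x^2y|\le|v_n|R+\kappa N$.

Now take two states with the same starred parameters, labelled so that $\rho_1\ge\rho_2$. Write
$$x_1^2y_1-x_2^2y_2=x_2^2(y_1-y_2)+(x_1-x_2)(x_1+x_2)y_1 .$$
The differences $y_1-y_2$ and $x_1-x_2$ do not depend on the starred parameters. Also $x_2^2\le N_2$, and
$$\sqrt{\rho_1}\,|(x_1+x_2)y_1|\le x_1^2+x_2^2+\tfrac12\rho_1y_1^2\le N_1+N_2 .$$
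So $|x_1^2y_1-x_2^2y_2|\le J(N_1+N_2)$. With (9) and (10), this yields
$$|Q_1-Q_2|\le\lambda_\sigma(R_1+R_2).$$

**Step 4: conclusion.** Apply (8) to the pair $(R,Q)$. For all starred parameters,
$$E_K^+-A_*\cdot\hat Y_K+P_*\ \ge\ \theta_0R_K\ \ge 0.\tag{11}$$
As a polynomial in $(v_*,H_*)$, the left side has quadratic part
$$\tfrac12\rho_K^+|v_*|^2-z_K^+\,v_*\cdot H_*+\tfrac12|H_*|^2 .$$
The quadratic part of $\theta_0R_K$ is positive definite, so this one is too. Hence $\rho_K^+>(z_K^+)^2$.

We may therefore choose the starred state with $Y_*=\hat Y_K$. Then (11) gives $E_K^+\ge\mathcal E(\hat Y_K)$, that is,
$$\varepsilon_K^+\ge\varepsilon(\rho_K^+,\hat S_K)>0 .$$
Thus $W_K^+\in\mathcal G$. Since $\varepsilon$ increases with $S$, also $S(W_K^+)\ge\hat S_K$.

Finally, $\lambda_\sigma\ge|v_n|$ on both sides of each face. By (8), $\hat S_K/\rho_K^+$ is then a convex combination of the old values of $s$. ∎

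## 5. Relativistic MHD

Use the metric $g=\operatorname{diag}(-1,1,1,1)$ and the same $T,s,k$. Let $u$ be the four-velocity. Let $b$ be an arbitrary four-vector, and put $z=-u\cdot b$. Consider
$$\partial_\mu(\rho u^\mu)=0,\qquad\partial_\mu\Theta^{\mu\nu}=0,\qquad\partial_\mu M^{\mu\nu}=0,\tag{12}$$
where
$$\Theta^{\mu\nu}=(\rho+kp+b^2)u^\mu u^\nu+(p+\tfrac12b^2)g^{\mu\nu}-b^\mu b^\nu+2z\,b^\mu u^\nu,$$
$$M^{\mu\nu}=u^\mu b^\nu-b^\mu u^\nu+z\,g^{\mu\nu}.$$
At $z=0$ this is relativistic MHD, with $B^i=u^0b^i-b^0u^i$. Adding a multiple of $(u\cdot b)g^{\mu\nu}$ to the induction equation is van Putten's idea. The new term is $2z\,b^\mu u^\nu$.

Let $W=(\rho u^0,\Theta^0{}_\nu,M^0{}_\nu)$. Let $\mathcal G_r$ be the set of its values for $\rho,p>0$, future-directed unit timelike $u$, and $b\in\mathbb R^4$.

**Theorem 5.**

(a) $\mathcal G_r$ is open and convex, and $W$ determines $(\rho,p,u,b)$ uniquely and smoothly. System (12) is a conservative symmetric extension on all of $\mathcal G_r$, with entropy current $(\eta,q)=-\rho s\,u$. Its characteristic speeds lie in $[-1,1]$.

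(b) Every weak solution with integrable densities and fluxes, whose data satisfy $z=0$ and $\operatorname{div}B=0$, satisfies these conditions at later times. It is therefore a weak solution of relativistic MHD.

*Proof.* (a) **Potentials.** We use a covariant potential, as Ruggeri–Strumia (1981) did for fluids. Let $V=(\alpha,\beta,\xi)$ range over the convex set
$$\mathcal V=\mathbb R\times\{\text{future timelike vectors}\}\times\mathbb R^4 .$$
The formulas
$$T=(-\beta^2)^{-1/2},\qquad u=T\beta,\qquad b=T\xi,\qquad p=T^ke^{\alpha-k-1/T}$$
parametrize the primitive states bijectively. Define
$$X^\mu=p\beta^\mu+Z^\mu,\qquad Z^\mu=T^2\big(\tfrac12\xi^2\beta^\mu-(\beta\cdot\xi)\xi^\mu\big).$$
Using $\partial T/\partial\beta_\nu=T^2u^\nu$, we find
$$\frac{\partial X^\mu}{\partial\alpha}=\rho u^\mu,\qquad\frac{\partial X^\mu}{\partial\beta_\nu}=\Theta^{\mu\nu},\qquad\frac{\partial X^\mu}{\partial\xi_\nu}=M^{\mu\nu}.$$
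So (12) has the form (3), with $L=X^0$ and $L^j=X^j$. The term $Z$ is homogeneous of degree one and contributes nothing to the entropy current. That current is
$$(\alpha-k-1/T)\rho u^\mu=-\rho s\,u^\mu .$$

**Convexity.** We claim that along every nonconstant line in $\mathcal V$, the second derivative $\ddot X$ is a nonzero future causal vector. Equivalently,
$$(X^0)''>0,\qquad (X^0+n_jX^j)''\ge0\quad\text{for }|n|\le1.\tag{13}$$

The claim is Lorentz invariant, so we treat $p\beta$ in the rest frame. Write $\dot\beta=(x,y)\in\mathbb R\times\mathbb R^3$ and $a=\dot p/p$. The second derivative of $\log p$ is $T|y|^2+kT^2(x^2+|y|^2)$. Hence the second derivative of $p(\beta^0+n_j\beta^j)$ is
$$\rho\Big[\big(a+T(x+n\cdot y)\big)^2+T|y|^2+T^2\big(k(x^2+|y|^2)-(x+n\cdot y)^2\big)\Big].$$
This is nonnegative because $k\ge2$. For $n=0$ it is positive unless $(\dot\alpha,\dot\beta)=0$.

For $Z$, identify a four-vector $x$ with the Hermitian matrix $\mathbf x=x^0I+x^j\tau_j$, where the $\tau_j$ are the Pauli matrices. Future causal vectors correspond to positive semidefinite matrices. With $\bar{\mathbf x}=x^0I-x^j\tau_j$, we have
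$$\mathbf x\bar{\mathbf y}+\mathbf y\bar{\mathbf x}=-2(x\cdot y)I,\qquad \boldsymbol\beta^{-1}=T^2\bar{\boldsymbol\beta}.$$
It follows that $\mathbf Z=\tfrac12\boldsymbol\xi\boldsymbol\beta^{-1}\boldsymbol\xi$. This matrix function is jointly convex (Kiefer; Lieb–Ruskai). Indeed,
$$\ddot{\mathbf Z}=\mathbf D^\dagger\boldsymbol\beta^{-1}\mathbf D\ge0,\qquad \mathbf D=\dot{\boldsymbol\xi}-\dot{\boldsymbol\beta}\boldsymbol\beta^{-1}\boldsymbol\xi .$$
It is nonzero when $\dot\beta=0$ and $\dot\xi\neq0$. This proves (13).

Consequently $\nabla X^0$ is a diffeomorphism of $\mathcal V$ onto the open set $\mathcal G_r$, the pair is genuine, and the speeds lie in $[-1,1]$.

**The state space.** For $W\in\mathcal G_r$ and $V_*\in\mathcal V$, put
$$R(W,V_*)=\eta(W)-V_*\cdot W+X^0(V_*),\qquad Q_n(W,V_*)=q_n(W)-V_*\cdot F_n(W)+n_jX^j(V_*).$$
These are the first-order Taylor remainders of $X^0$ and $n_jX^j$ about $V(W)$. By (13),
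$$|Q_n|\le R.\tag{14}$$

The function $R(W,\cdot)$ is convex with a nondegenerate minimum, so it grows at least linearly at infinity. At finite boundary points of $\mathcal V$ we have $T\to\infty$, and so $X^0\ge p/T\to\infty$. Thus $R(W,\cdot)$ has compact sublevel sets in $\mathcal V$.

For $0\le t\le1$, the function $(1-t)R(W,\cdot)+tR(W',\cdot)$ therefore attains a minimum. At that point, $\nabla X^0=(1-t)W+tW'$. Hence $\mathcal G_r$ is convex.

(b) The $\nu=0$ equation for $M$, and the divergence of its spatial equations, read
$$z_t+\operatorname{div}B=0,\qquad(\operatorname{div}B)_t+\Delta z=0 .$$
Each Fourier coefficient of $(z,\operatorname{div}B)$ solves a homogeneous linear ODE with zero data, and so vanishes. ∎

## 6. Convergence without a priori bounds

Apply the scheme of Section 4 to (12), with $\lambda_\sigma=2$ and a fixed time step satisfying $2\Delta t|\partial K|<|K|$. This condition does not involve the solution. Write $W^\ell$ for the piecewise constant solution at time $t_\ell=\ell\Delta t$, and put
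$$\mathcal J(W,W')=\eta(W)+\eta(W')-2\eta\big(\tfrac12(W+W')\big)\ge0 .$$
Call a mesh family *regular* if $\operatorname{diam}K\le h\le1$ and $h|\partial K|\le C_0|K|$.

**Theorem 6.**

(a) On any mesh and for any data in $\mathcal G_r$, the scheme stays in $\mathcal G_r$ for all time, and
$$\eta(W_K^+)\le\hat\eta_K-\frac{\Delta t}{2|K|}\sum_\sigma|\sigma|\,\mathcal J(W_K,W_{K'}).\tag{15}$$

(b) Let $\bar W$ be a $C^2$ solution of relativistic MHD on $[0,t_*]\times\mathbb T^3$ with $\rho,p>0$. On regular meshes, starting from its cell averages,
$$\max_{t_\ell\le t_*}\|W^\ell-\bar W(t_\ell)\|_{L^1}\le Ch^{1/2}.$$
The constant depends only on $\bar W,t_*,\gamma$ and $C_0$.

(c) On regular meshes, suppose the numerical solutions stay in a compact subset of $\mathcal G_r$ and converge in $L^1$. Suppose their data converge in $L^1$ to data with $z=0$ and $\operatorname{div}B=0$. Then the limit is an entropy solution of conservative relativistic MHD, with $\operatorname{div}B=0$.

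*Proof.* (a) Apply (8) to $(R,Q_n)$ and use (14). For every $V_*\in\mathcal V$,
$$\hat\eta_K-V_*\cdot W_K^++X^0(V_*)\ge\theta_0R(W_K,V_*)+\sum_\sigma\frac{\theta_\sigma}4\big(R(W_K,V_*)+R(W_{K'},V_*)\big).$$
The left side thus has compact sublevel sets and attains a minimum. At the minimizer, $\nabla X^0(V_*)=W_K^+$. So $W_K^+\in\mathcal G_r$, and the minimum equals $\hat\eta_K-\eta(W_K^+)$. Inequality (15) now follows from
$$R(W,V_*)+R(W',V_*)=\mathcal J(W,W')+2R\big(\tfrac12(W+W'),V_*\big)\ge\mathcal J(W,W').$$

(b) We use the relative entropy method of Dafermos and DiPerna. Put $\bar V=\eta'(\bar W)$ and
$$e_\ell=\int R(W^\ell,\bar V(t_\ell))\,dx,\qquad D_\ell=\tfrac12\sum_{K,\sigma}|\sigma|\,\mathcal J(W_K^\ell,W_{K'}^\ell).$$

**Step 1: control of all states.** Fix a small $\epsilon>0$. For unit vectors $\zeta$, uniformly in $W$,
$$0\le R(W,\bar V\pm\epsilon\zeta)=R(W,\bar V)\mp\epsilon\zeta\cdot W+O(1).$$
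So both $|W|$ and $R(W,\bar V+\epsilon\zeta)$ are at most $C(1+R(W,\bar V))$. Moreover,
$$\epsilon\zeta\cdot F_n(W)=Q_n(W,\bar V)-Q_n(W,\bar V+\epsilon\zeta)+O(1).$$
By (14), we conclude that
$$|W|+|F(W)|\le C\big(1+R(W,\bar V)\big)\qquad\text{on all of }\mathcal G_r.\tag{16}$$

Choose a compact convex set $\mathcal C\subset\mathcal G_r$ whose interior contains the range of $\bar W$. On $\mathcal C$,
$$R(W,\bar V)\ge C^{-1}|W-\bar W|^2,\qquad \mathcal J(W,W')\ge C^{-1}|W-W'|^2 .$$
Outside $\mathcal C$, convexity gives $R(W,\bar V)\ge C^{-1}$. Combining these facts with (16), we obtain on all of $\mathcal G_r$
$$|F^j(W)-F^j(\bar W)-DF^j(\bar W)(W-\bar W)|\le CR,\qquad|W-\bar W|\le C(\sqrt R+R).\tag{17}$$

**Step 2: consistency.** Define
$$\omega_\ell=h\sum_{K,\sigma}|\sigma|\Big(|W_K^\ell-W_{K'}^\ell|+|F(W_K^\ell)-F(W_{K'}^\ell)|\Big).$$
If both states lie in $\mathcal C$, the bracket is at most $C\sqrt{\mathcal J}$. Otherwise, Step 1 bounds it by $C$ times the sum of the means of $R$ over $K$ and $K'$. Mesh regularity and Cauchy–Schwarz give
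$$\omega_\ell\le C\big(\sqrt{hD_\ell}+e_\ell\big).\tag{18}$$

Let $\varphi$ be a $C^1$ function with cell means $\varphi_K$ and face means $\varphi_\sigma$. Let $\mathcal F_{K\sigma}$ be the numerical flux. By conservation,
$$\int\varphi\cdot(W^{\ell+1}-W^\ell)=\Delta t\sum_{K,\sigma}|\sigma|(\varphi_\sigma-\varphi_K)\cdot\mathcal F_{K\sigma}.$$
Replace $\mathcal F_{K\sigma}$ by $F_n(W_K^\ell)$ and apply the divergence theorem in each cell. This gives
$$\int\varphi\cdot(W^{\ell+1}-W^\ell)=\Delta t\int\partial_j\varphi\cdot F^j(W^\ell)+O\big(\Delta t\,\|\nabla\varphi\|_\infty\,\omega_\ell\big).\tag{19}$$

**Step 3: the error recursion.** Sum (15) over the cells, use (19) with $\varphi=\bar V(t_{\ell+1})$, and Taylor expand in time. Estimate (16) controls the remainders. With barred quantities evaluated at $t_\ell$,
$$\frac{e_{\ell+1}-e_\ell}{\Delta t}\le-D_\ell-\int\Big[\partial_j\bar V\cdot F^j(W^\ell)+\partial_t\bar V\cdot(W^\ell-\bar W)\Big]+C\omega_\ell+C\Delta t(1+e_\ell).$$
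Because the entropy pair is genuine,
$$\partial_t\bar V=-DF^j(\bar W)^{\mathsf T}\partial_j\bar V,\qquad\int\partial_j\bar V\cdot F^j(\bar W)=\int\partial_jX^j(\bar V)=0 .$$
By (17), the integral in the recursion is therefore at most $Ce_\ell$ in absolute value.

The divergence theorem gives $3|K|\le h|\partial K|$, so $\Delta t\le h$. Using (18) and Young's inequality,
$$\frac{e_{\ell+1}-e_\ell}{\Delta t}\le-D_\ell+C\sqrt{hD_\ell}+C(e_\ell+h)\le C'(e_\ell+h).$$
Since $e_0=O(h^2)$, Gronwall's lemma gives $e_\ell\le Ch$. The second inequality in (17) proves (b).

(c) Summing (15) gives $\sum_\ell\Delta t\,D_\ell\le C$. On a compact set of states, $\omega_\ell\le C\sqrt{hD_\ell}$. Hence $\sum_\ell\Delta t\,\omega_\ell=O(h^{1/2})$ on bounded time intervals.

Sum (19) by parts in time and pass to the limit. The limit is a weak solution of (12). The same computation for $(\eta,q)$, with nonnegative test functions and (15), gives the entropy inequality. Theorem 5(b) then gives $z=0$ and $\operatorname{div}B=0$. ∎

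## 7. Scope

Theorems 1, 2 and 5 settle the extension problem of Section 1. The accompanying results have the following limits.

* For Newtonian MHD, persistence of $z=0$ is established while a Lipschitz solution exists, and across the discontinuities of Theorem 2(d). It is proved for arbitrary weak solutions only in the relativistic case.
* The Newtonian time step depends on the state, and I prove no uniform lower bound for it.
* When $z\ne0$, the stress tensors need not be symmetric. Conservation of angular momentum is not claimed there.
* The schemes are first order, and no numerical experiments are reported.
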